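\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Mod}[1]{\,(\mathrm{mod}\,#1)}

\begin{document}

\title[A short proof of the squarefree variance formula]{A short proof of the
variance formula for squarefree integers in short intervals and arithmetic
progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodetsky, Matom\"aki, Radziwi\l\l{} and Rodgers determined the variance of the
number of squarefree integers in intervals of length $H\le X^{6/11-\varepsilon}$,
and of length $H\le X^{2/3-\varepsilon}$ under the Lindel\"of Hypothesis. We give
a short proof, with a slightly better error term. Small square divisors are
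handled by the spacing of reduced fractions, and large ones by a weighted mean
value inequality, without any large value theorem. The same argument gives their
theorem for progressions to a prime modulus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

A typical interval of length $H$ contains about $6H/\pi^2$ squarefree integers.
The deviation is expected to have size $H^{1/4}$, far less than for a random set
of the same density. Hall \cite{Hall} confirmed this in mean square for intervals
near $X$ with $H\le X^{2/9-\varepsilon}$. Gorodetsky, Matom\"aki,
Radziwi\l\l{} and Rodgers \cite{GMRR} then carried the asymptotic formula past
$H=X^{1/2}$. Our purpose is to give a simpler proof of their theorem. Put
\[
C=\frac{\zeta(3/2)}{\pi}\prod_p\Big(1-\frac3{p^2}+\frac2{p^3}\Big).
\]

\begin{theorem}\label{thm:1}
Suppose that $0<\varepsilon<\frac1{100}$, $X\ge1$ and
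$1\le H\le X^{6/11-\varepsilon}$. Then
\[
\frac1X\int_X^{2X}\Big|\sum_{x<m\le x+H}\mu^2(m)-\frac{6H}{\pi^2}\Big|^2dx
=C\sqrt H+O_\varepsilon\big(H^{3/7}+H^{1/2}X^{-\varepsilon/9}\big).
\]
If the Lindel\"of Hypothesis is true, $6/11$ may be replaced by $2/3$.
\end{theorem}

The error term is $O(H^{1/2-\varepsilon/16})$, so this contains
\cite[Theorem 1]{GMRR}.

For progressions modulo $q$, Nunes \cite{Nunes} obtained an asymptotic formula
when $q\ge X^{31/41+\varepsilon}$, and Le Boudec \cite{LB} a nearly sharp upper
bound when $q\ge X^{1/2}$. With little extra work our argument also recovers
\cite[Theorem 2]{GMRR}, in the following form.

\begin{theorem}\label{thm:2}
Suppose that $0<\varepsilon<\frac1{100}$ and that $q$ is a prime with
$X^{5/11+\varepsilon}\le q\le X$. Put $H=X/q$. Then
\begin{multline*}
\frac1{q-1}\sum_{a=1}^{q-1}\Big|\sum_{\substack{m\le X\\ m\equiv a\Mod q}}\mu^2(m)
-\frac{6H}{\pi^2}\Big(1-\frac1{q^2}\Big)^{-1}\Big|^2\\
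=C\Big(1+\frac2q\Big)^{-1}\sqrt H
+O_\varepsilon\big(H^{3/7}+H^{1/2}X^{-\varepsilon/9}\big).
\end{multline*}
If the Generalized Lindel\"of Hypothesis is true, $5/11$ may be replaced by $1/3$.
\end{theorem}

\subsection{The method and its sources}

We keep the outer frame of \cite{GMRR}. One writes
$\mu^2(m)=\sum_{d^2\mid m}\mu(d)$, treats small $d$ by Fourier series, and
reduces large $d$ to a twisted second moment of $\zeta$. The three estimates
inside this frame are proved differently.

\emph{Large $d$.} In \cite{GMRR} the twisted moment is split into level sets and
estimated with Huxley's large value theorem. We bound it in one step
(Lemma \ref{le:weight}), by the Cauchy--Schwarz inequality, the functional
equation and the mean value theorem. The ideas here are the duality of Hal\'asz
and Montgomery and the reflection method of Huxley and Jutila (see \cite{Huxley}
and \cite[Chapter 9]{IK}). The simplification is to apply them with
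$|\zeta|^2$ as a weight. Cutting at one frequency also removes the need for the
Saffari--Vaughan averaging lemma.

\emph{Small $d$.} The off-diagonal terms are controlled in \cite{GMRR} by
Beurling--Selberg majorants and continued fractions of quadratic irrationals,
with a separate argument for rational square roots. We use only that reduced
fractions with denominators below $V$ are $V^{-2}$ apart (Lemma \ref{le:count}).
This device comes from the spacing lemma of Fouvry and Iwaniec \cite{FI}. Its
analogue modulo $q$ (Lemma \ref{le:countq}) is close to Le Boudec's use in
\cite{LB} of a lattice point lemma of Heath-Brown. It replaces both the smoothing
and the theory of indefinite binary quadratic forms in \cite{GMRR}.

\emph{The main term.} We recognize it as a Riemann sum for a function of
fractional parts, so no smoothing or contour shift is needed. The identity behind
this resembles one of Hausman and Shapiro \cite{HS} for reduced residues.

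The proof is uniform down to $H=1$, and does not use the theorems of Hall and
Nunes. Theorem \ref{thm:2} needs only a Burgess-type bound for $L$-functions,
where \cite{GMRR} uses the Weyl-type bound of Petrow and Young. The proof of
Theorem \ref{thm:1} consists of Section \ref{se:red},
Lemmas \ref{le:weight}--\ref{le:count} with $q=1$, and
Sections \ref{se:small} and \ref{se:large}.

\subsection{Conventions and Notations}

We write $e(u)=e^{2\pi iu}$, and $d\sim D$ for $D<d\le2D$. A bound containing
$\delta$ holds for every sufficiently small $\delta>0$. Implied constants may
depend on $\varepsilon$ and $\delta$. Both theorems are trivial for bounded $X$,
so we take $X$ to be large.

\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{se:red}

Let $\theta=6/11$, or $\theta=2/3$ when the relevant Lindel\"of Hypothesis is
assumed. In both theorems $H\ge1$ and $h:=HX^{-\theta}\le X^{-\varepsilon}$. Put
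\[
y=H^{1/4}X^{(1-\theta)/2},\qquad \cE=H^{1/2}X^{-\varepsilon/4},\qquad
\cR=H^{3/7}+H^{1/2}X^{-\varepsilon/9}.
\]
Then $1\le y\le X^{1/2}$ and $y<X/H$. Moreover
\begin{equation}\label{eq:par}
\frac{Hy^2}{X},\quad \frac{y^2}{X^{1/2}},\quad y\Big(\frac HX\Big)^{1/4},\quad
\frac Hy,\quad \frac{H^2}{X}\ \le\ \cE,
\end{equation}
since after division by $H^{1/2}$ these quantities are at most $h$,
$X^{1/2-\theta}$, $X^{1/4-\theta/2}$, $h^{1/4}$ and $h^{3/2}$. When $\theta=6/11$
we also have
\begin{equation}\label{eq:par2}
Hy^{-3/4}=H^{1/2}h^{5/16}\le\cE,\qquad H(H/X)^{3/5}=H^{1/2}h^{11/10}\le\cE .
\end{equation}

Call a function \emph{negligible} if its mean square is $\ll X^\delta\cE$. A sum
of $O(\log X)$ negligible functions is negligible. By \eqref{eq:par}, so is a sum
of at most $y$ functions of mean square $O(H/X)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:stable}
\text{adding a negligible function preserves a mean square of }C\sqrt H+O(\cR).
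\end{equation}

For Theorem \ref{thm:1}, mean squares are taken over $x\in[X,2X]$. The function
to be studied is $\sum_{d\ge1}\mu(d)f_d(x)$, where
\[
f_d(x)=\Big\lfloor\frac{x+H}{d^2}\Big\rfloor-\Big\lfloor\frac x{d^2}\Big\rfloor
-\frac H{d^2}=\Big\{\frac x{d^2}\Big\}-\Big\{\frac{x+H}{d^2}\Big\}.
\]

\begin{proposition}\label{pr:1}
The function $\sum_{d\le y}\mu(d)f_d$ has mean square $C\sqrt H+O(\cR)$.
\end{proposition}

\begin{proposition}\label{pr:2}
The function $\sum_{d>y}\mu(d)f_d$ is negligible.
\end{proposition}

For Theorem \ref{thm:2}, the mean square of $G$ is
$q^{-1}\sum_{a=1}^{q-1}|G(a)|^2$. The function to be studied is
$\sum_{q\nmid d}\mu(d)g_d(a)$, where
\[
g_d(a)=\#\{1\le m\le X/d^2:\ md^2\equiv a\Mod q\}-H/d^2 .
\]

\begin{proposition}\label{pr:3}
The function $\sum_{d\le y}\mu(d)g_d$ has mean square $C\sqrt H+O(\cR)$.
\end{proposition}

\begin{proposition}\label{pr:4}
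The function $\sum_{d>y,\ q\nmid d}\mu(d)g_d$ is negligible.
\end{proposition}

Both theorems follow from these propositions and \eqref{eq:stable}. For
Theorem \ref{thm:2}, note that $y<q$, and that the factors $q/(q-1)$ and
$(1+2/q)^{-1}$ change the answer by $O(\sqrt H/q)=O(\cR)$.

\section{Lemmas}

\subsection{Dirichlet polynomials and $L$-functions}

Let $q$ be $1$ or a prime, let $T\ge2$, and put $Q=qT$. We let $\omega$ run over
the functions $\omega(n)=\chi(n)n^{-it}$ with $\chi$ a character modulo $q$ and
$|t|\le T$. We write $\int d\omega$ for $\sum_\chi\int_{-T}^Tdt$, and
$\|\cdot\|_p$ for the associated norms. For Theorem \ref{thm:1}, $\omega(n)$ is
just $n^{-it}$ and $L=\zeta$. We quote four standard facts.

The mean value theorem \cite[Theorem 6.4]{Mont} gives
\begin{equation}\label{eq:mv}
\int\Big|\sum_{m\le M}b_m\,\omega(m)^2\Big|^2d\omega\ll(Q+M)\sum_{m\le M}|b_m|^2,
\end{equation}
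because the map $\chi\mapsto\chi^2$ is at most two-to-one. Next,
\begin{equation}\label{eq:L}
\int|L(\tfrac12+it,\chi)|^4\,d\omega\ll Q^{1+\delta},\qquad
L(\tfrac12+it,\chi)\ll Q^{1/5}\quad(|t|\le T).
\end{equation}
For the fourth moment see \cite[(7.6.1)]{Tit} and \cite[Theorem 10.1]{Mont}. The
pointwise bound is known with exponent $1/6+\delta$ for $\zeta$
\cite[Chapter V]{Tit}, and with exponent $3/16+\delta$ in general \cite{HB}.
Finally, the functional equation reads
\begin{equation}\label{eq:fe}
L(s,\chi)=\gamma(s,\chi)L(1-s,\overline\chi),\qquad
\gamma(s,\chi)\ll_A\big(q(1+|\Im s|)\big)^{1/2-\Re s},
\end{equation}
where $\gamma$ is holomorphic, and obeys the bound, for $-A\le\Re s\le\frac12$.
For primitive $\chi$ see \cite[\S10.1]{MV}. For the principal character to a
prime modulus, $\gamma$ is the factor for $\zeta$ multiplied by
$(1-q^{-s})/(1-q^{s-1})$.

For $D\ge1$ put $P(\omega)=\sum_{d\sim D}\mu(d)\omega(d)^2/d$. By \eqref{eq:mv},
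\begin{equation}\label{eq:P}
\|P\|_2^2\ll1+Q/D .
\end{equation}

\begin{lemma}[Weighted mean value]\label{le:weight}
For every bounded measurable $F(\omega)\ge0$,
\[
I:=\int F|P|^2\,d\omega\ll\|F\|_\infty+Q^{1/2+\delta}D^{-3/4}\|F\|_2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:P} we may assume $D\le Q$. Fix a smooth $w\ge0$, compactly supported
in $(0,\infty)$, with $w\ge1$ on $[1,2]$, and put
$Z(\psi)=\sum_nw(n/D)\psi(n)$. Since
$I=\sum_{d\sim D}\frac{\mu(d)}d\int F\overline P\,\omega(d)^2d\omega$,
Cauchy--Schwarz gives
\begin{equation}\label{eq:dual}
\begin{split}
I^2&\ll\frac1D\sum_dw(d/D)\Big|\int F\overline P\,\omega(d)^2\,d\omega\Big|^2\\
&\le\frac1D\iint|FP(\omega)|\,|FP(\omega_1)|\,
|Z(\omega^2\overline\omega_1^2)|\,d\omega\,d\omega_1 .
\end{split}
\end{equation}

Let $K=Q^{1+\delta}/D$. We claim that for $\psi(n)=\xi(n)n^{-i\tau}$, with $\xi$
a character modulo $q$ and $|\tau|\le4T$,
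\begin{equation}\label{eq:refl}
\begin{gathered}
Z(\psi)\ll\frac{D\,\mathbf 1_{\xi\text{ principal}}}{1+\tau^2}+Y(\psi),\\
Y(\psi):=1+D^{1/2}\int_{\mathbb R}\Big|\sum_{k\le K}
\frac{\psi(k)}{k^{1/2+iu}}\Big|\frac{du}{1+u^2}.
\end{gathered}
\end{equation}
Indeed, $Z(\psi)=\frac1{2\pi i}\int_{(2)}\widetilde w(z)D^zL(z+i\tau,\xi)\,dz$,
where the Mellin transform $\widetilde w$ is entire and decays rapidly in
vertical strips. Move to $\Re z=\frac12$. The pole, if there is one, gives the
first term of \eqref{eq:refl}. Now write $L(z+i\tau,\xi)$ as
$\gamma(z+i\tau,\xi)\sum_{k\le K}\overline\psi(k)k^{z-1}$ plus a remainder. The
finite sum contributes $O(Y(\psi))$. Move the remainder to $\Re z=-A$, where
$A=1/\delta$. There it equals
$\gamma(z+i\tau,\xi)\sum_{k>K}\overline\psi(k)k^{z-1}$ by \eqref{eq:fe}, so it
contributes $\ll Q^{A+1/2}(DK)^{-A}\le1$. This proves \eqref{eq:refl}.

By the inequality $2ab\le a^2+b^2$, the first term of \eqref{eq:refl} contributes
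$\ll\|FP\|_2^2\le I\|F\|_\infty$ to \eqref{eq:dual}. For the second, fix
$\omega_1$ and $u$ and multiply out:
\[
P(\omega)\sum_{k\le K}\frac{\omega(k)^2\,\overline\omega_1(k)^2}{k^{1/2+iu}}
=\sum_{m\le2Q^{1+\delta}}b_m\,\omega(m)^2,\qquad
\sum_m|b_m|^2\ll\frac{Q^\delta}D,
\]
by the divisor bound. Thus \eqref{eq:mv}, \eqref{eq:P} and Minkowski's inequality
show that $\omega\mapsto P(\omega)Y(\omega^2\overline\omega_1^2)$ has $L^2$ norm
$\ll Q^{1/2+\delta}$. By Cauchy--Schwarz in $\omega$ and then in $\omega_1$, the
second term contributes
\[
\ll\frac{Q^{1/2+\delta}}D\|F\|_2\|FP\|_1
\le\frac{Q^{1/2+\delta}}D\|F\|_2^2\|P\|_2
\ll\frac{Q^{1+\delta}}{D^{3/2}}\|F\|_2^2 .
\]
Hence $I^2\ll I\|F\|_\infty+Q^{1+\delta}D^{-3/2}\|F\|_2^2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{le:J}
If $D\ge y$ and $Q\ge X/H$, then
\[
J(T):=\int|L(\tfrac12+it,\chi)P(\omega)|^2\,d\omega\ll Q^{1+\delta}\cE/H .
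\]
\end{lemma}

\begin{proof}
If $\theta=6/11$, take $F=|L|^2$ in Lemma \ref{le:weight}. By \eqref{eq:L} we get
$J(T)\ll Q^{1+\delta}(Q^{-3/5}+D^{-3/4})$, and \eqref{eq:par2} applies. If
$\theta=2/3$, the Lindel\"of Hypothesis and \eqref{eq:P} give
$J(T)\ll Q^{1+\delta}(Q^{-1}+D^{-1})$, and \eqref{eq:par} applies.
\end{proof}

\subsection{Asymptotic estimates}

The function $f_d$ has period $d^2$ and Fourier series
$\sum_{n\ne0}c_d(n)e(nx/d^2)$, where
\begin{equation}\label{eq:c}
c_d(n)=\frac{e(nH/d^2)-1}{2\pi in},\qquad
|c_d(n)|\le\min\Big(\frac1{|n|},\frac H{d^2}\Big).
\end{equation}
Let $f_{d,N}$ be the partial sum over $0<|n|\le N$. Over a period, $f_d-f_{d,N}$
has mean square $O(1/N)$. Define the diagonal sum
\[
\cD(N)=\sum_{d_1,d_2\le y}\mu(d_1)\mu(d_2)
\sum_{\substack{0<|n_1|,|n_2|\le N\\ n_1d_2^2=n_2d_1^2}}
c_{d_1}(n_1)\overline{c_{d_2}(n_2)} .
\]

\begin{lemma}\label{le:main}
If $N\gg X/H$, then $\cD(N)=C\sqrt H+O(\cR)$.
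\end{lemma}

\begin{proof}
By Parseval, $\cD(N)$ is the mean square of $\sum_{d\le y}\mu(d)f_{d,N}$ over a
common period. By \eqref{eq:stable} it is therefore enough to treat $N=\infty$.

Write $d_1=ru$ and $d_2=rv$ with $(u,v)=1$. Then $n_1=\ell u^2$ and
$n_2=\ell v^2$ with $\ell\ne0$, and $c_{ru}(\ell u^2)=c_r(\ell)/u^2$. The inner
sum is thus $B(H/r^2)/(uv)^2$, where
\[
B(t)=\sum_{\ell\ne0}\frac{\sin^2\pi\ell t}{\pi^2\ell^2}=\{t\}(1-\{t\}).
\]
Since $B(t)\le t$, dropping the conditions $d_1,d_2\le y$ costs
$\ll H\sum_rr^{-2}\min(1,r/y)\ll(H/y)\log X\ll\cR$. Hence
$\cD(\infty)=\sum_r\rho(r)B(H/r^2)+O(\cR)$, where
\[
\rho(r)=\sum_{(u,v)=1}\frac{\mu(ru)\mu(rv)}{u^2v^2}
=\mu^2(r)\prod_{p\nmid r}\Big(1-\frac2{p^2}\Big).
\]

We have $\rho(r)=\rho(1)\sum_{m\mid r}\beta(m)$, where $\beta$ is multiplicative
with $\beta(p)=2/(p^2-2)$, $\beta(p^2)=-p^2/(p^2-2)$, and $\beta(p^j)=0$ for
$j\ge3$. As $\sum|\beta(m)|m^{-2/3}$ converges and $\{t\}\le t^{2/3}$,
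\[
\sum_{r\le u}\rho(r)=\rho(1)\sum_m\beta(m)\Big\lfloor\frac um\Big\rfloor
=\kappa u+O(u^{2/3}),\qquad \kappa=\prod_p\Big(1-\frac3{p^2}+\frac2{p^3}\Big).
\]
The function $B$ is bounded and $1$-Lipschitz. Estimating trivially up to
$U=H^{3/7}$, and summing by parts beyond $U$, we get
\[
\sum_r\rho(r)B\Big(\frac H{r^2}\Big)-\kappa\int_0^\infty B\Big(\frac H{u^2}\Big)du
\ll U+\int_U^\infty u^{2/3}\frac H{u^3}\,du\ll H^{3/7}.
\]
Finally, substituting $t=H/u^2$ and integrating the series for $B$ term by term,
\[
\int_0^\infty B\Big(\frac H{u^2}\Big)du
=\frac{\zeta(3/2)\sqrt H}{\pi^2}\int_0^\infty\frac{\sin^2\pi t}{t^{3/2}}\,dt
=\frac{\zeta(3/2)}\pi\sqrt H .
\]
The last step uses integration by parts and Fresnel's integral
$\int_0^\infty t^{-1/2}\sin2\pi t\,dt=\frac12$.
\end{proof}

\subsection{Point-counting lemmas}

\begin{lemma}\label{le:count}
Let $n_1,n_2$ be non-zero integers and $W\ge1$. The number of pairs
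$d_1,d_2\le y$ with $0<|n_1d_2^2-n_2d_1^2|\le W$ is
$\ll\big(\sqrt W+W/\sqrt{|n_1n_2|}\big)\log2y$.
\end{lemma}

\begin{proof}
Write $d_1=ru$ and $d_2=rv$ with $(u,v)=1$. The non-zero integer
$n_1d_2^2-n_2d_1^2$ is divisible by $r^2$, so $r\le\sqrt W$. With
$\alpha=\sqrt{|n_1/n_2|}$ we have
\[
W/r^2\ge|n_2|\,|\alpha^2v^2-u^2|\ge\sqrt{|n_1n_2|}\;v^2\,|\alpha-u/v| .
\]
So for $V\le v<2V$ the fractions $u/v$ lie in an interval of length
$2W/(r^2V^2\sqrt{|n_1n_2|})$. They are at least $1/(4V^2)$ apart, and hence
number at most $1+8W/(r^2\sqrt{|n_1n_2|})$. Now sum over $r$ and over powers of
two $V\le y$.
\end{proof}

The last lemma is needed only for Theorem \ref{thm:2}.

\begin{lemma}\label{le:countq}
Let $q$ be an odd prime and $1\le U<q$. Let $S$ be the sum of $1/|n_1n_2|$ over
coprime $u,v\le U$ and $0<|n_1|,|n_2|<q/2$ such that $n_1v^2-n_2u^2$ is a
non-zero multiple of $q$. Then
\[
S\ll\big(U^2/q+\min(1,U^4/q)\big)\log^2q .
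\]
\end{lemma}

\begin{proof}
First fix $n_1,n_2$. Then $u\equiv\alpha v\Mod q$ for one of at most two residues
$\alpha$. Two solutions with the same $\alpha$ satisfy $q\mid uv'-u'v$. So the
fractions $u/v\le1$ are at least $q/U^2$ apart, and so are the fractions
$v/u\le1$. This gives $S\ll(1+U^2/q)\log^2q$.

Next fix $u,v$. Since $q\le U^2(|n_1|+|n_2|)$, we have
$1/|n_1n_2|\le(U^2/q)(1/|n_1|+1/|n_2|)$. Each of $n_1,n_2$ determines the other,
so $S\ll(U^4/q)\log q$. The two bounds together give the lemma.
\end{proof}

\section{The range $d\le y$ in the $t$-aspect: Proof of
Proposition \ref{pr:1}}\label{se:small}

Let $N=X/H$. For $d\le y$ the period $d^2$ is at most $X$, so $f_d-f_{d,N}$ has
mean square $O(H/X)$ on $[X,2X]$. By \eqref{eq:stable} we may replace $f_d$ by
$f_{d,N}$. Expand the square, integrate, and put $k=n_1d_2^2-n_2d_1^2$. The terms
with $k=0$ give $\cD(N)$, which is evaluated in Lemma \ref{le:main}.

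By \eqref{eq:c} we have $|n|d^2|c_d(n)|\le\min(y^2,y\sqrt{H|n|})$. A term with
$k\ne0$ is therefore at most
\[
|c_{d_1}(n_1)c_{d_2}(n_2)|\min\Big(1,\frac{d_1^2d_2^2}{X|k|}\Big)
\le\frac1{|n_1n_2|}\min\Big(1,\frac K{|k|}\Big),
\]
where $K=\min(y^4,Hy^2\sqrt{|n_1n_2|})/X$. Fix $n_1,n_2$ and split
$1\le|k|\le2X^2$ into dyadic ranges $W/2<|k|\le W$. By Lemma \ref{le:count}, the
sum of $\min(1,K/|k|)$ over the pairs $d_1,d_2$ in one range is
\[
\ll\min\Big(1,\frac KW\Big)\Big(\sqrt W+\frac W{\sqrt{|n_1n_2|}}\Big)\log X
\le\Big(\sqrt K+\frac K{\sqrt{|n_1n_2|}}\Big)\log X .
\]
Summing over $W$, $n_1$ and $n_2$, and using \eqref{eq:par}, we find that the
terms with $k\ne0$ contribute
\[
\ll\Big(\frac{y^2}{X^{1/2}}+\frac{Hy^2}X\Big)\log^4X\ll\cR . \qed
\]

\section{The range $d>y$ in the $t$-aspect: Proof of
Proposition \ref{pr:2}}\label{se:large}

For $d>\sqrt{3X}$ we have $f_d=-H/d^2$ on $[X,2X]$. Any set of such terms
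contributes $O(H/\sqrt X)$, which is negligible by \eqref{eq:par}. It remains to
show that each block $d\sim D$ with $y\le D\le\sqrt{3X}$ is negligible. Such a
block equals $E(x+H)-E(x)$, where $E(x)=-\sum_{d\sim D}\mu(d)\{x/d^2\}$.

Take $q=1$, write $P(t)$ for $P(\omega)$, and let $s=\frac12+it$. The formula
$\int_0^\infty\{x\}x^{-s-1}dx=-\zeta(s)/s$ \cite[(2.1.5)]{Tit} gives
$\int_0^\infty E(x)x^{-s-1}dx=\zeta(s)P(t)/s$. Put $T=X/H$ and
\[
E_1(x)=\frac1{2\pi}\int_{-T}^T\zeta(s)P(t)\frac{x^s}s\,dt,\qquad E_2=E-E_1 .
\]
Plancherel's theorem in the variable $\log x$ gives
\[
\int_0^\infty|E_1'|^2dx=\frac1{2\pi}\int_{|t|\le T}|\zeta P|^2dt,\qquad
\int_0^\infty|E_2|^2\frac{dx}{x^2}
=\frac1{2\pi}\int_{|t|>T}\frac{|\zeta P|^2}{|s|^2}\,dt .
\]
Use $|E_1(x+H)-E_1(x)|^2\le H\int_x^{x+H}|E_1'|^2$, and bound the two values of
$E_2$ separately. The mean square of the block is then
\[
\ll\frac{H^2}X\int_0^\infty|E_1'|^2dx+X\int_0^\infty|E_2|^2\frac{dx}{x^2}
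\ll X\sum_{j\ge0}\frac{J(2^jT)}{(2^jT)^2}\ll X^\delta\cE,
\]
by Lemma \ref{le:J}. This proves Proposition \ref{pr:2}, and with it
Theorem \ref{thm:1}. \qed

\begin{remark}
A much deeper input improves the exponent. The large value theorem of Guth and
Maynard \cite[Theorem 1.1]{GM} implies, for $D\le T$, that the set of $|t|\le T$
with $|P(t)|\sim U$ has measure
$\ll T^\delta(U^{-2}+(D^{-2/5}+TD^{-8/5})U^{-4})$. Use the exponent $1/6$ for
$\zeta$ when the first term dominates, and the fourth moment otherwise. Summing
over dyadic $U\in[1/T,1]$ gives
\[
J(T)\ll T^\delta\big(T^{1/3}+T^{1/2}D^{-1/5}+TD^{-4/5}\big),
\]
which for $D>T$ follows from \eqref{eq:P}. With $\theta=4/7$, $D\ge y$ and
$T\ge X/H$, this is $\ll T^{1+\delta}H^{-1/2}(h^{7/6}+h^{19/20}+h^{3/10})$. So
Lemma \ref{le:J} still holds for $q=1$, as does \eqref{eq:par}, and
Theorem \ref{thm:1} is true unconditionally for $H\le X^{4/7-\varepsilon}$.
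Nothing else in the paper depends on this remark.
\end{remark}

\section{The range $d\le y$ in the $q$-aspect: Proof of Proposition \ref{pr:3}}

Since $|g_d(0)|\le1$, including the class $a=0$ changes the mean square by at
most $y^2/q\le\cE$. We therefore average over all $a$ modulo $q$. Let
$N=(q-1)/2$. Summing a geometric series gives, for $0<|n|\le N$,
\[
\frac1q\sum_{m\le X/d^2}e(nm/q)=c_d(n)+O(1/q),
\]
and $g_d$ has mean $O(1/q)$. By Fourier inversion and Parseval modulo $q$, the
function $g_d(a)$ differs from
\[
\sum_{0<|n|\le N}c_d(n)\,e(-an\overline d^{\,2}/q),\qquad
d\overline d\equiv1\Mod q,
\]
by a function of mean square $O(1/q)=O(H/X)$. By \eqref{eq:stable} we may make
this replacement.

On expanding the square, only the terms with $q\mid k=n_1d_2^2-n_2d_1^2$ survive.
Those with $k=0$ give $\cD(N)$, and Lemma \ref{le:main} applies. For the others,
put $r=(d_1,d_2)\le y<q$ and apply Lemma \ref{le:countq} with $U=y/r$. By
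\eqref{eq:c} and \eqref{eq:par}, they contribute
\[
\ll\sum_{r\le y}\Big(\frac{y^2}{r^2q}+\min\Big(1,\frac{y^4}{r^4q}\Big)\Big)\log^2q
\ll\Big(\frac{y^2}q+\frac y{q^{1/4}}\Big)\log^2q\ll\cR . \qed
\]

\section{The range $d>y$ in the $q$-aspect: Proof of Proposition \ref{pr:4}}

For $d>\sqrt X$ we have $g_d=-H/d^2$. As in Section \ref{se:large}, it suffices
to treat a block $G=\sum_{d\sim D,\ q\nmid d}\mu(d)g_d$ with $y\le D\le\sqrt X$.
Its mean square is
\[
\frac1{q(q-1)}\sum_\chi|S(\chi)|^2,\qquad S(\chi)=\sum_{a=1}^{q-1}G(a)\chi(a).
\]
Since $\sum_{a=1}^{q-1}g_d(a)=O(1)$, the principal character contributes
$\ll D^2/q^2\le H^2/X\le\cE$.

For non-principal $\chi$ we have
$S(\chi)=\sum_{md^2\le X,\ d\sim D}\mu(d)\chi(md^2)$. Apply Perron's formula
\cite[Corollary 5.3]{MV} at $\lfloor X\rfloor+\frac12$, on the line $\Re s=2$,
truncated at height $X^{10}$. Then move to $\Re s=\frac12$. The truncation error
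and the horizontal segments are $O(1)$, by the trivial bound
$L(s,\chi)\ll(q|s|)^{1/2}$ for $\Re s\ge\frac12$. After Cauchy--Schwarz we obtain
\[
|S(\chi)|^2\ll1+X\log X\int_{|t|\le X^{10}}
|L(\tfrac12+it,\chi)P(\omega)|^2\frac{dt}{1+|t|}.
\]
By Lemma \ref{le:J}, the non-principal characters therefore contribute
\[
\ll\frac1q+\frac{X\log X}{q^2}\sum_{2\le2^j\le2X^{10}}\frac{J(2^j)}{2^j}
\ll X^\delta\cE .
\]
This proves Proposition \ref{pr:4}, and with it Theorem \ref{thm:2}. \qed

\begin{thebibliography}{GMRR21}

\bibitem[FI89]{FI} \'E. Fouvry and H. Iwaniec, \emph{Exponential sums with
monomials}, J. Number Theory \textbf{33} (1989), 311--333.

\bibitem[GMRR21]{GMRR} O. Gorodetsky, K. Matom\"aki, M. Radziwi\l\l{} and
B. Rodgers, \emph{On the variance of squarefree integers in short intervals and
arithmetic progressions}, Geom. Funct. Anal. \textbf{31} (2021), 111--149.

\bibitem[GM24]{GM} L. Guth and J. Maynard, \emph{New large value estimates for
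Dirichlet polynomials}, arXiv:2405.20552.

\bibitem[Hal82]{Hall} R. R. Hall, \emph{Squarefree numbers on short intervals},
Mathematika \textbf{29} (1982), 7--17.

\bibitem[HS73]{HS} M. Hausman and H. N. Shapiro, \emph{On the mean square
distribution of primitive roots of unity}, Comm. Pure Appl. Math. \textbf{26}
(1973), 539--547.

\bibitem[HB80]{HB} D. R. Heath-Brown, \emph{Hybrid bounds for Dirichlet
$L$-functions II}, Quart. J. Math. Oxford (2) \textbf{31} (1980), 157--167.

\bibitem[Hux73]{Huxley} M. N. Huxley, \emph{Large values of Dirichlet
polynomials}, Acta Arith. \textbf{24} (1973), 329--346.

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory},
American Mathematical Society, 2004.

\bibitem[LB18]{LB} P. Le Boudec, \emph{On the distribution of squarefree integers
in arithmetic progressions}, Math. Z. \textbf{290} (2018), 421--429.

\bibitem[Mon71]{Mont} H. L. Montgomery, \emph{Topics in Multiplicative Number
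Theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem[MV07]{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative
Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem[Nun15]{Nunes} R. M. Nunes, \emph{Squarefree numbers in arithmetic
progressions}, J. Number Theory \textbf{153} (2015), 1--36.

\bibitem[Tit86]{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann
Zeta-function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}

\end{document}
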